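\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=2pt,topsep=3pt}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\hp}{\hat p_N}

\title{Partition universality and Ramsey thresholds\\ for graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $r$-partition universal for a family $\cH$ if every $r$-colouring of its edges has a colour class containing all members of $\cH$. We extend the Ramsey and Tur\'an theorems for $G(N,p)$ to target graphs of linear size and arbitrary maximum degree. Up to a factor $N^{o(1)}$, the threshold for the Tur\'an property, and for the Ramsey property with sufficiently many colours, is given by an explicit parameter of the target graph. This parameter can exceed both the containment threshold and the $2$-density threshold by a power of $N$. We deduce that, for all $2D+1\le\Delta\le n$, the minimum number of edges of a partition universal graph for the $n$-vertex $D$-degenerate graphs of maximum degree $\Delta$ is $n^{2-1/D+o(1)}\Delta^{1/D}$.
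\end{abstract}

\section{Introduction}

A graph is \emph{universal} for a family $\cH$ if it has every member of $\cH$ as a subgraph. It is \emph{$r$-partition universal} for $\cH$ if, however its edges are coloured with $r$ colours, some colour class is universal for $\cH$. Sparse graphs with this stronger property are the main source of general upper bounds on size-Ramsey numbers.

A graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours. Write $\cH_\Delta(n,D)$ for the family of $n$-vertex $D$-degenerate graphs with maximum degree at most $\Delta$. In response to a question of Alon, Allen, B\"ottcher and Liebenau~\cite{ABL} showed that the smallest universal graph for this family has $n^{2-1/D}$ edges, up to a polylogarithmic factor, for every $\Delta\ge 2D+1$. Chen, Hou and Liu~\cite{CHL} recently removed that factor for $D\ge2$. Large degrees therefore make essentially no difference to universality.

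Much less is known about partition universality once the degrees grow. For constant $\Delta$, the first bound of the form $n^{2-\Omega(1)}$ is due to Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS}, and Allen and B\"ottcher~\cite{AB} proved that $n^{2-1/D+o(1)}$ edges suffice for $\cH_\Delta(n,D)$. For trees, Haxell and Kohayakawa~\cite{HK} obtained the size-Ramsey bound $O(\Delta n)$. At the other extreme $\Delta=n$, Lee's proof~\cite{Lee} of the Burr--Erd\H{o}s conjecture provides a complete host graph on $O(n)$ vertices.

\begin{question}\label{q:edges}
How many edges does a partition universal graph for $\cH_\Delta(n,D)$ need, as a function of $n$ and $\Delta$?
\end{question}

The sparse hosts in these results are random graphs, which leads to a more basic problem. Let $m_2(H)$ be the maximum of $(e(F)-1)/(v(F)-2)$ over subgraphs $F\subseteq H$ with at least three vertices. For a fixed graph $H$ containing a cycle, R\"odl and Ruci\'nski~\cite{RR0,RR} proved that $N^{-1/m_2(H)}$ is the threshold for every $r$-colouring of $G(N,p)$ to contain a monochromatic $H$. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} proved the corresponding Tur\'an theorem. Very recently, Campos, Dahia, Marciano and Mota~\cite{CDMM} used a container theorem of Campos and Cheng~\cite{CC} to extend the Ramsey theorem, at the cost of a factor $\log^2N$, to graphs $H$ with $cN$ vertices and bounded maximum degree.

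\begin{question}\label{q:threshold}
Given an arbitrary graph $H$, which may grow with $N$, when does $G(N,p)$ have the Ramsey and Tur\'an properties for $H$?
\end{question}

In this paper we answer both questions up to subpolynomial factors, with the proviso that our lower bound on the Ramsey threshold uses a large constant number of colours. One might expect the answer to Question~\ref{q:threshold} to be the larger of $N^{-1/m_2(H)}$ and the threshold for containing $H$. This is false, and the correct parameter is the following. By an \emph{embedding} we mean an injective homomorphism.

\begin{definition}[Patterns and traces]\label{def:p}
A \emph{pattern} is a pair $(J,R)$, where $J$ is a graph and $R\subseteq V(J)$ is a non-empty set of \emph{roots}. A \emph{trace} of $(J,R)$ in $H$ is a map $R\to V(H)$ that extends to an embedding of $J$ into $H$. Let
\[
d_H(J,R)=\max_{\emptyset\ne U\subseteq V(H)}\frac{|\{\text{traces of $(J,R)$ in $H$ with image in $U$}\}|}{|U|}\,.
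\]
For $N\ge v(H)$, let $\hp(H)$ be the maximum of $1/N$ and the numbers
\begin{equation}\label{eq:p}
\Big(\frac{d_H(J,R)}{N^{v(J)-2}}\Big)^{1/(e(J)-1)}
\end{equation}
over all patterns with $e(J)\ge2$.
\end{definition}

Note that only the roots are required to lie in $U$. Patterns with a single root give the usual $2$-density threshold. Our first result says that every pattern yields an obstruction.

\begin{theorem}\label{thm:lower}
Given $0<\eps\le1$, suppose that $H=H_N$ has at most $N$ vertices and that $N^{-1}\le p\le N^{-\eps}\hp(H)$. Then asymptotically almost surely (a.a.s.) the graph $G(N,p)$
\begin{enumerate}
\item can be made $H$-free by deleting at most $N^{-\eps/2}pN^2$ edges, and
\item has an edge colouring with $\lceil 9/\eps\rceil$ colours and no monochromatic copy of $H$.
\end{enumerate}
\end{theorem}

Our main theorem says that there are no other obstructions, even if we ask for all eligible graphs at once.

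\begin{theorem}\label{thm:main}
Given $r\ge2$ and $0<\eps\le1$, there is $c>0$ such that the following holds for all $p=p(N)\in(0,1]$. Let $\cH$ be the family of all graphs $H$ with $v(H)\le cN$ and $\hp(H)\le N^{-\eps}p$, and let $G\sim G(N,p)$. Then a.a.s.
\begin{enumerate}
\item $G$ is $r$-partition universal for $\cH$, and
\item for each $k\ge2$, every spanning subgraph of $G$ with at least $\big(1-\frac1{k-1}+\eps\big)e(G)$ edges contains every $H\in\cH$ with $\chi(H)\le k$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:remarks} we give a graph whose containment threshold and $2$-density threshold are both at most $N^{-2/5+o(1)}$, but for which $\hp(H)=\Omega(N^{-3/8})$.

We shall see that $\hp(H)=O_m\big((\Delta/N)^{1/m}\big)$ whenever $H$ has maximum degree at most $\Delta$ and $m_2(H)\le m$, where $m\ge1$. Together with a lower bound valid for all host graphs, this answers Question~\ref{q:edges}.

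\begin{theorem}\label{thm:edges}
Given $D\ge1$, $r\ge2$ and $\eps>0$, there is $C$ such that the following holds for all sufficiently large $n$ and all $2D+1\le\Delta\le n$.
\begin{enumerate}
\item Every $r$-partition universal graph for $\cH_\Delta(n,D)$ has at least $C^{-1}n^{2-1/D}(\Delta/\log n)^{1/D}$ edges.
\item Some $r$-partition universal graph for $\cH_\Delta(n,D)$ has at most $Cn$ vertices and at most $n^{2-1/D+\eps}\Delta^{1/D}$ edges.
\end{enumerate}
\end{theorem}

Like~\cite{CDMM}, and like the work of Campos, Morris, Morris and Riordan~\cite{CMMR} on spanning universality, our proof starts from the container theorem of~\cite{CC}. This reduces the problem to embedding $H$ in a dense graph while avoiding a sparse family of forbidden subgraphs. For bounded degrees such a family can be avoided with the local lemma, as in~\cite{CMMR}, but a vertex of large degree takes part in too many bad events for this to work. Our main new step is to express the bad events as constraints on traces, and to show that this class of constraints is closed under anticipating future violations. We combine this with the random greedy embedding method of Lee~\cite{Lee}.

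\section{Proofs}

Logarithms are natural unless a base is shown. We write $\inj(J,\Gamma)$ for the number of embeddings of $J$ into $\Gamma$, and for $0<q\le1$ we set
\[
\mu_q(J)=N^{v(J)}q^{e(J)}\qquad\text{and}\qquad
\lambda_q(J)=\frac{\mu_q(J)}{qN^2}=N^{v(J)-2}q^{e(J)-1}\,.
\]
Thus $\hp(H)\le q$ means that $q\ge 1/N$ and that $d_H(J,R)\le\lambda_q(J)$ whenever $e(J)\ge2$. We use the inequalities of Chernoff and Azuma in their standard forms, see~\cite[Chapter~2]{JLR}.

We begin with the lower bounds, for which we need two simple facts.

\begin{observation}\label{obs:isolated}
In Definition~\ref{def:p} it suffices to consider patterns in which $J$ has no isolated vertices.
\end{observation}

Indeed, let $w$ be isolated in $J$. If $R\ne\{w\}$, then $d_H(J-w,R\setminus\{w\})\ge d_H(J,R)/N$. If $R=\{w\}$, then $d_H(J,R)\le d_H(J-w,\{a\})$ for any vertex $a$ of $J-w$. In neither case does~\eqref{eq:p} decrease.

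The second fact turns bounds on subgraph counts into bounds on rooted subgraph counts. Its proof is a moment argument of the kind used for upper tails in~\cite{JOR}. We will apply it both to $G(N,p)$ and to $H$.

\begin{lemma}[Extension counts]\label{lem:ext}
Given $\ell\ge1$ and $\gamma>0$, let $t=\lceil 2(\ell+1)/\gamma\rceil$, let $N$ be sufficiently large and let $0<q\le1$. Suppose that $\inj(F,\Gamma)\le N\mu_q(F)$ for all graphs $F$ with at most $t\ell$ vertices. If $v(J)\le\ell$ and $I\subseteq V(J)$, then every map $I\to V(\Gamma)$ extends to at most $N^\gamma\rho$ embeddings of $J$ into $\Gamma$, where
\[
\rho=\max_{I\subseteq X\subseteq V(J)}\frac{\mu_q(J)}{\mu_q(J[X])}\,.
\]
\end{lemma}

\begin{proof}
Suppose the map has $z$ extensions. Classify the $z^t$ sequences of $t$ extensions by which elements of $[t]\times V(J)$ have equal images. There are at most $(t\ell)^{t\ell}$ classes. A class determines the union $F$ of the $t$ copies of $J$ as an abstract graph, and it has at most $\inj(F,\Gamma)$ members.

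Build $F$ from the edgeless graph on $I$ by adding the copies one at a time. Suppose that $X\supseteq I$ is the set of vertices of the next copy which are already present. Then we add $v(J)-|X|$ vertices and at least $e(J)-e(J[X])$ edges, so $\mu_q$ is multiplied by at most $\rho$. Hence $\mu_q(F)\le N^\ell\rho^t$. We obtain $z^t\le(t\ell)^{t\ell}N^{\ell+1}\rho^t$, and so $z\le (t\ell)^\ell N^{\gamma/2}\rho$.
\end{proof}

To prove Theorem~\ref{thm:lower} we mark a random set of tuples. It is dense enough for every copy of $H$ to have a marked trace, and so sparse that few copies of $J$ are rooted at marked tuples. Random marking of this kind also appears in lower bounds on Ramsey numbers of hedgehogs~\cite{CFR}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G\sim G(N,p)$. Since $\hp(H)>1/N$, there is a pattern $(J,R)$ without isolated vertices, with $e(J)\ge2$, such that
\begin{equation}\label{eq:witness}
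d:=d_H(J,R)\ge N^{\eps(e(J)-1)}\lambda_p(J)\,.
\end{equation}
Let $U\subseteq V(H)$ be a non-empty set containing the images of $d|U|$ traces. Independently of $G$, mark each element of $[N]^R$ independently with probability $\beta=\min\{1,2(\log N)/d\}$. Call an embedding of $J$ into $K_N$ marked if its restriction to $R$ is marked.

A given injection $U\to[N]$ sends none of the $d|U|$ traces to a marked element with probability at most $N^{-2|U|}$. By a union bound over the injections, a.a.s.\ every copy of $H$ in $K_N$ contains the image of a marked embedding of $J$. By~\eqref{eq:witness}, the expected number of marked embeddings of $J$ into $G$ is at most
\begin{equation}\label{eq:marked}
\beta\mu_p(J)\le 2(\log N)N^{-\eps(e(J)-1)}pN^2\,.
\end{equation}
Deleting one edge from each of them proves~(a), by Markov's inequality.

We turn to~(b). If $\eps(e(J)-1)\ge3$, then~\eqref{eq:marked} tends to zero and $G$ is a.a.s.\ $H$-free. So we may assume that the size of $J$ is bounded in terms of $\eps$.

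Suppose next that some $F\subseteq J$ with at least one edge has $\lambda_p(F)<N^{-\eps/4}$. As $pN\ge1$, the graph $F$ is not a forest, and we have $p=o(N^{-1/m_2(F)})$. By the theorem of R\"odl and Ruci\'nski~\cite{RR0,RR} quoted in the introduction, $G$ a.a.s.\ has a $2$-colouring with no monochromatic $F$, and hence with no monochromatic $H$.

Suppose finally that there is no such $F$. By Markov's inequality, $G$ a.a.s.\ satisfies the hypothesis of Lemma~\ref{lem:ext} with $q=p$, $\ell=v(J)$ and $\gamma=\eps/8$. Taking $I$ to be an edge of $J$, we see that every edge of $G$ is used by at most
\[
2e(J)N^{\eps/8}N^{\eps/4}\lambda_p(J)\le N^{\eps/2}\lambda_p(J)
\]
embeddings of $J$. Fix such a graph $G$. By~\eqref{eq:witness}, a given edge of $G$ is used by a marked embedding with probability at most $\beta N^{\eps/2}\lambda_p(J)\le N^{-\eps/3}$.

Now take $\lceil9/\eps\rceil$ independent markings. A.a.s.\ for each edge of $G$ there is an $i$ such that the edge is used by no embedding into $G$ marked in the $i$th marking. Give the edge colour $i$. No colour class contains an embedding of $J$ marked in its own marking, so a.a.s.\ none contains $H$.
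\end{proof}

For the lower bound on arbitrary hosts, we show that a universal graph needs vertices of large degree. A colouring then forces linearly many such vertices.

\begin{proof}[Proof of Theorem~\ref{thm:edges}(a)]
By~\cite[Theorem~2]{ABL}, a universal graph for $\cH_{2D+1}(n,D)$ has at least $n^{2-1/D}/(1000D)$ edges. We may therefore assume that $\Delta\ge100D\log n$. Set
\[
h=\lceil 4n/\Delta\rceil,\qquad m=\lceil 3Dh\log n\rceil,\qquad t=\lfloor n/(2m)\rfloor\,.
\]
Then $Dh\le n/2$, $\;n/4\le mt\le n/2$ and $t\ge\Delta/(64D\log n)$. Define $L$ by $L(16L/n)^{D-1}=t/100$, so that $L\le n$ and $L=\Omega_D\big(n^{1-1/D}(\Delta/\log n)^{1/D}\big)$.

Let $\Gamma$ have at most $nL/8$ edges. After discarding superfluous isolated vertices we have $v(\Gamma)\le n^2$. Colour an edge blue if it meets a vertex of degree greater than $L$, and red otherwise. There are at most $n/4$ such vertices, so there is no blue matching with $\lfloor n/2\rfloor$ edges. It remains to find a member of $\cH_\Delta(n,D)$ with no red copy.

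Take $D$ disjoint sets of $h$ vertices each, and call these vertices \emph{hubs}. Choose $m$ transversals of the $D$ sets independently and uniformly at random. For each transversal add $t$ new vertices joined to its $D$ hubs. Add isolated vertices to obtain an $n$-vertex $D$-degenerate graph $H$. By Chernoff's inequality, a.a.s.\ every hub lies in at most $8m/h$ transversals and so has degree at most $8mt/h\le\Delta$.

Fix an injection $\varphi$ from the hubs to $V(\Gamma)$. Let $d(y)$ be the number of red neighbours of $y\in V(\Gamma)$ in the image of $\varphi$, so that $\sum_yd(y)\le DhL$. Call $y$ \emph{poor} if $d(y)\le16DhL/n$. At most $n/16\le mt/4$ vertices are not poor. Hence, if $\varphi$ extends to a red copy of $H$, then the images of at least $m/2$ transversals have at least $t/2$ poor common red neighbours.

By the AM--GM inequality, the expected number of poor common red neighbours of the image of a random transversal is at most
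\[
\sum_{y\text{ poor}}\Big(\frac{d(y)}{Dh}\Big)^D\le L\Big(\frac{16L}{n}\Big)^{D-1}=\frac t{100}\,.
\]
By Markov's inequality and independence, $\varphi$ extends with probability at most $2^m50^{-m/2}\le e^{-m}\le n^{-3Dh}$. There are at most $n^{2Dh}$ choices of $\varphi$, so a.a.s.\ $H$ has no red copy.
\end{proof}

We now work towards Theorem~\ref{thm:main}. Its core is the following deterministic statement.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Given $0<\eps\le1$, $k\ge2$ and $\alpha>0$, there is $c>0$ such that the following holds for all sufficiently large $N$ and all $N^{-1}\le q\le1$. Suppose that
\begin{enumerate}
\item $v(H)\le cN$, $\chi(H)\le k$, $\hp(H)\le q$, and $e(F)\le v(F)/\eps$ for all $F\subseteq H$,
\item $\Gamma$ is a graph on $[N]$ with at least $\alpha N^k$ copies of $K_k$, and
\item $\cF$ is a family of subsets of $E(K_N)$, each of size at least two, with at most $N^2(N^{\eps/2}q)^{1-j}$ members of size $j$ for each $j\ge2$.
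\end{enumerate}
Then $\Gamma$ contains a copy of $H$ whose edge set contains no member of $\cF$.
\end{lemma}

To prove it, we first find suitable target sets in $\Gamma$. We then divide $H$ into layers, define the constraints that the embedding has to respect, and analyse a random greedy strategy.

The target sets come from dependent random choice (see~\cite{FS}). As in~\cite{Lee}, we control a high moment of the reciprocal size of common neighbourhoods. For a tuple $Q$ of vertices, let $N_\Gamma(Q)$ be its common neighbourhood, which is $[N]$ if $Q$ is empty.

\begin{lemma}[Blocks]\label{lem:blocks}
Given $k\ge2$, $b\ge1$, $\alpha>0$ and $0<\gamma\le1/(20b)$, there is $M\ge1$ such that for large $N$ the following holds. Every graph $\Gamma$ on $[N]$ with at least $\alpha N^k$ copies of $K_k$ has pairwise disjoint vertex sets $V_{i,j}$, for $1\le i\le\log_2N$ and $j\in[k]$, which we call \emph{blocks of colour $j$}, such that
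\begin{enumerate}
\item $|V_{i,j}|\ge N/(Mi^2)$,
\end{enumerate}
and such that, for all $0\le d\le b$ and all not necessarily distinct blocks $Z_1,\dots,Z_d$ of colours other than $j$,
\begin{enumerate}[resume]
\item $|V_{i,j}\cap N_\Gamma(Q)|\ge2N^{1-\gamma}$ for every $Q\in Z_1\times\dots\times Z_d$, and
\item the average of $\big(|V_{i,j}|/|V_{i,j}\cap N_\Gamma(Q)|\big)^{4b}$ over $Q\in Z_1\times\dots\times Z_d$ is at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil4b/\gamma\rceil$. Consider the sequences $T=(T_1,\dots,T_k)$ with $T_j\in[N]^s$ in which any two entries of different $T_j$ are adjacent. By $k$ applications of Jensen's inequality there are at least $\alpha^{s^k}N^{sk}$ of them. Given $T$, put
\[
A_j=\bigcap_{j'\ne j}N_\Gamma(T_{j'}),\qquad A_{-j}=\bigcup_{j'\ne j}A_{j'},\qquad w_j(Q)=\frac{N}{|A_j\cap N_\Gamma(Q)|}\,.
\]
If $Q\in A_{-j}^d$, then all entries of $T_j$ lie in $A_j\cap N_\Gamma(Q)$. This set is determined by $Q$ and the $T_{j'}$ with $j'\ne j$. Given these, there are therefore at most $(N/w_j(Q))^s$ choices for $T_j$. It follows that $\sum_T\sum_{Q\in A_{-j}^d}w_j(Q)^s\le N^{sk+d}$. With $M_0=k(b+1)\alpha^{-s^k}$, we can thus fix $T$ such that
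\begin{equation}\label{eq:drc}
\sum_{Q\in A_{-j}^d}w_j(Q)^s\le M_0N^d\qquad\text{for all $j\in[k]$ and $0\le d\le b$}.
\end{equation}
In particular $|A_j|\ge N/M_0$, and $1\le w_j(Q)\le N^{\gamma/2}$ for all tuples $Q$ in~\eqref{eq:drc}.

Independently give each vertex at most one label, choosing $(i,j)$ with probability $\pi_i=1/(2ki^2)$. Let $V_{i,j}$ consist of the vertices of $A_j$ with label $(i,j)$. By Chernoff's inequality, a.a.s.\ $|V_{i,j}\cap N_\Gamma(Q)|$ is within a factor two of $\pi_iN/w_j(Q)$ for all $i$, $j$ and all $Q$ in~\eqref{eq:drc}. This gives~(a) and~(b). It also gives $|V_{i,j}|\ge\pi_iN/(2M_0)$ and $|V_{i,j}|/|V_{i,j}\cap N_\Gamma(Q)|\le4w_j(Q)$.

For~(c), let $S$ be the sum of $w_j(Q)^{4b}$ over $Q\in Z_1\times\dots\times Z_d$. Let $\pi\ge(\log N)^{-3b}$ be the product of the label probabilities of these $d$ blocks. Each term of $S$ is at most $N^{1/10}$. Treating tuples with a repeated entry separately, we get $\E S\le M_0\pi N^d+O(N^{d-9/10})$ from~\eqref{eq:drc}. Changing one label changes $S$ by at most $bN^{d-9/10}$. So by Azuma's inequality, $S>\E S+N^{d-1/10}$ has probability $\exp(-\Omega(N^{3/5}))$. Hence a.a.s.\ $S\le2M_0\pi N^d$ for all choices of $j$ and of the blocks, and the average in~(c) is at most $4^{4b}(2M_0)^{b+1}$.
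\end{proof}

Until the end of the proof of Lemma~\ref{lem:embed} we work in the setting of that lemma, and we write $\mu=\mu_q$ and $\lambda=\lambda_q$. Let $\ell=2\lceil12/\eps\rceil$. Call a pattern $(J,R)$ \emph{small} if $V(J)\subseteq[\ell]$, and $e(J)\ge1$ or $R\ne V(J)$. Let $\Pi$ be the number of small patterns, and set
\[
b=\lceil4\ell\,\Pi/\eps\rceil,\qquad\gamma=\frac{\eps}{20\ell^2b},\qquad\eta=N^{-(\ell+4)\gamma}\,.
\]
Let $M$ and the blocks $V_{i,j}$ be given by Lemma~\ref{lem:blocks}, and let $c=\min\{\eps/2,\,(100k4^bM^2)^{-1}\}$.

\begin{lemma}[Properties of $H$]\label{lem:H}
The following hold.
\begin{enumerate}
\item $\inj(J,H)\le\mu(J)$ for every graph $J$.
\item There are sets $V(H)=U_1\supseteq U_2\supseteq\cdots$ with $|U_i|\le2^{1-i}cN$ such that, for every small pattern $(J,R)$, each $x\in U_i\setminus U_{i+1}$ is used by at most $b\lambda(J)$ traces of $(J,R)$ with image in $U_i$.
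\end{enumerate}
\end{lemma}

\begin{proof}
If $e(J)\ge2$, then $\inj(J,H)\le Nd_H(J,V(J))\le N\lambda(J)\le\mu(J)$, because $qN\ge1$. If $e(J)=1$, then $\inj(J,H)\le2e(H)N^{v(J)-2}\le N^{v(J)-1}\le\mu(J)$. The case $e(J)=0$ is trivial, so~(a) holds.

Next we claim that $d_H(J,R)\le2\lambda(J)/\eps$ for every small pattern. For $e(J)\ge2$ this follows from $\hp(H)\le q$. For $e(J)\le1$ we have $\lambda(J)\ge N^{v(J)-2}$. In this case the number of traces with image in $U$ is at most $|U|N^{v(J)-2}$ if $R\ne V(J)$. Otherwise $e(J)=1$, and that number is at most $2e(H[U])N^{v(J)-2}$. This proves the claim.

Given $U_i$, let $U_{i+1}$ consist of those $x\in U_i$ for which the bound in~(b) fails for some small pattern. By the claim, each pattern contributes at most $2\ell|U_i|/(\eps b)\le|U_i|/(2\Pi)$ such vertices. Hence $|U_{i+1}|\le|U_i|/2$.
\end{proof}

The small members of $\cF$ will be encoded as constraints on traces. A greedy embedding must also avoid partial assignments that make a later violation too likely, as in~\cite{AB,CFS}. The point of the next definition is that these additional requirements are again constraints of the same kind, with fewer roots.

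\begin{definition}[Constraints]\label{def:constraints}
For $B\subseteq[N]^R$, $I\subseteq R$ and $f\in[N]^I$, let $\beta_B(f)$ be the proportion of extensions of $f$ to $R$ that lie in $B$. A \emph{constraint} is a triple $(J,R,B)$, where $(J,R)$ is a small pattern and $B\subseteq[N]^R$ satisfies
\begin{equation}\label{eq:light}
\beta_B(\emptyset)\le\eta^{|R|}/\lambda(J)\,.
\end{equation}
A partial map $\psi$ from $V(H)$ to $[N]$ \emph{violates} it if $\psi\circ\tau$ is defined and lies in $B$ for some trace $\tau$ of $(J,R)$ in $H$.

For each $a\in R$ and each non-empty $I\subseteq R\setminus\{a\}$, the constraint has a \emph{child} $(J',I,B')$. Here $J'$ is an induced subgraph of $J$ that contains $I\cup\{a\}$ and minimises $\mu(J')$, and
\[
B'=\big\{f\in[N]^I:\ \beta_B(f)\,\mu(J)/\mu(J')>\eta\big\}\,.
\]
\end{definition}

Every child is a constraint. Indeed, $(J',I)$ is small because $a\in V(J')\setminus I$, and by Markov's inequality
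\[
\beta_{B'}(\emptyset)\le\frac{\beta_B(\emptyset)}{\eta}\cdot\frac{\lambda(J)}{\lambda(J')}\le\frac{\eta^{|R|-1}}{\lambda(J')}\le\frac{\eta^{|I|}}{\lambda(J')}\,.
\]

Now let $J$ be a graph without isolated vertices, with $V(J)\subseteq[\ell]$ and $2\le e(J)\le\ell/2$. Let $B_J$ be the set of injections $V(J)\to[N]$ that map $E(J)$ onto a member of $\cF$. By our assumption on $\cF$,
\[
\beta_{B_J}(\emptyset)\le\frac{\ell!\,N^2(N^{\eps/2}q)^{1-e(J)}}{N^{v(J)}}\le\frac{\ell!\,N^{-\eps/2}}{\lambda(J)}\le\frac{\eta^\ell}{\lambda(J)}\,,
\]
so $(J,V(J),B_J)$ is a constraint. Let $\mathcal B$ consist of these constraints and all their descendants. A child has fewer roots than its parent, so $|\mathcal B|$ is bounded in terms of $\ell$. We call a partial map \emph{valid} if it violates no constraint in $\mathcal B$. The empty map is valid, and so is every restriction of a valid map.

\begin{definition}[Embedding strategy]\label{def:strategy}
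Fix a proper $k$-colouring of $H$, and let the \emph{class} $W_{i,j}$ consist of the vertices of colour $j$ in $U_i\setminus U_{i+1}$. We construct a random map $\varphi\colon V(H)\to[N]$ with $\varphi(W_{i,j})\subseteq V_{i,j}$. The classes are treated in order of decreasing $i$ and, for equal $i$, of increasing $j$.

For $x\in W_{i,j}$, let $N^-(x)$ be the set of its neighbours in earlier classes. When we reach $W_{i,j}$, each of its vertices $x$ has a \emph{candidate set} and a \emph{defect},
\[
Y(x)=V_{i,j}\cap N_\Gamma\big(\varphi(N^-(x))\big)\qquad\text{and}\qquad\omega(x)=|V_{i,j}|/|Y(x)|\,.
\]
We treat these vertices in order of decreasing defect, breaking ties by a fixed order. When we reach $x$, we call $y\in Y(x)$ \emph{available} if $y$ is unused and extending the current map by $x\mapsto y$ gives a valid map. If at least half of $Y(x)$ is available, then $\varphi(x)$ is a uniformly random available vertex. Otherwise the strategy \emph{fails} at $x$, we choose $\varphi(x)$ uniformly from $Y(x)$, and we continue.
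\end{definition}

Lemma~\ref{lem:H}(b) with $J=K_2$ gives $|N^-(x)|\le b$. So $|Y(x)|\ge2N^{1-\gamma}$ always, by Lemma~\ref{lem:blocks}(b). Whatever happened earlier, the next vertex therefore receives any given image with probability at most $N^{\gamma-1}$. Hence
\begin{equation}\label{eq:spread}
\Prob\big(\varphi|_Z=\psi\big)\le N^{(\gamma-1)|Z|}\qquad\text{for all $Z\subseteq V(H)$ and $\psi\colon Z\to[N]$}.
\end{equation}
If the strategy never fails, then $\varphi$ is a valid embedding of $H$ into $\Gamma$. There are two reasons for a candidate to be unavailable, and the next two lemmas deal with them in turn.

\begin{lemma}[Few candidates violate a constraint]\label{lem:valid}
A.a.s.\ the following holds for every $x\in V(H)$. If the current map is valid when we reach $x$, then only $O(N^{1-2\gamma})$ choices of an image for $x$ would make it invalid.
\end{lemma}

\begin{proof}
Fix $x\in U_i\setminus U_{i+1}$, a constraint $(J,R,B)\in\mathcal B$ and a root $a\in R$. Let $\mathcal T$ be the set of traces $\tau$ of $(J,R)$ with image in $U_i$ and $\tau(a)=x$. Write $\tau^-$ for the restriction of $\tau$ to $R\setminus\{a\}$. If the current map is valid when we reach $x$, put
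\[
\Lambda=\sum_\tau\beta_B(\varphi\circ\tau^-)\,,
\]
where the sum is over those $\tau\in\mathcal T$ for which the whole image of $\tau^-$ was treated before $x$. Otherwise put $\Lambda=0$. All vertices treated before $x$ lie in $U_i$. So in the first case at most $N\Lambda$ images for $x$ would violate $(J,R,B)$ through a trace that sends $a$ to $x$. There are $O(N)$ choices of $x$, the constraint and $a$, so it suffices to show that $\Prob(\Lambda>N^{-2\gamma})=O(N^{-2})$.

Let $t=\lceil2/\gamma\rceil$. For $0\le u\le t$ define
\[
S_u=\sum_{\tau_1,\dots,\tau_u\in\mathcal T}\ \sum_{\psi}N^{(\gamma-1)|Z|}\prod_{l=1}^u\beta_B(\psi\circ\tau_l^-)\,,
\]
where $Z$ is the union of the images of $\tau_1^-,\dots,\tau_u^-$, and $\psi$ ranges over the \emph{valid} maps $Z\to[N]$. Then $S_0=1$, and $\E\Lambda^t\le S_t$ by~\eqref{eq:spread}.

To compare $S_{u+1}$ with $S_u$, fix $\tau_1,\dots,\tau_u$ and a valid $\psi\colon Z\to[N]$. For a further trace $\tau\in\mathcal T$, let $I$ be the set of roots in $R\setminus\{a\}$ that $\tau$ sends into $Z$, and let $\sigma=\tau|_I$. There are at most $(t\ell+1)^\ell$ possibilities for $(I,\sigma)$. The image of $\tau^-$ has $g\le\ell$ vertices outside $Z$. Summing over all extensions $\psi'$ of $\psi$ to these vertices, valid or not, gives
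\[
\sum_{\psi'}N^{(\gamma-1)g}\beta_B(\psi'\circ\tau^-)=N^{\gamma g}\beta_B(\psi\circ\sigma)\le N^{\gamma\ell}\beta_B(\psi\circ\sigma)\,.
\]
Let $z\ge1$ be the number of traces $\tau\in\mathcal T$ that give rise to $(I,\sigma)$. We claim that
\begin{equation}\label{eq:key}
z\,\beta_B(\psi\circ\sigma)\le N^\gamma\eta\,.
\end{equation}

If $I=\emptyset$, then $z\le b\lambda(J)$ by Lemma~\ref{lem:H}(b), and~\eqref{eq:key} follows from~\eqref{eq:light}. If $I\ne\emptyset$, let $(J',I,B')$ be the child for $a$ and $I$. The $z$ traces agree on $I\cup\{a\}$, so Lemmas~\ref{lem:ext} and~\ref{lem:H}(a) give $z\le N^\gamma\mu(J)/\mu(J')$. On the other hand, $\sigma$ is a trace of $(J',I)$ and $\psi$ is valid, so $\psi\circ\sigma\notin B'$. This says that $\beta_B(\psi\circ\sigma)\mu(J)/\mu(J')\le\eta$, which proves~\eqref{eq:key}.

We conclude that
\[
S_{u+1}\le(t\ell+1)^\ell N^{\gamma(\ell+1)}\eta\,S_u=(t\ell+1)^\ell N^{-3\gamma}S_u\,.
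\]
Hence $\E\Lambda^t=O(N^{-3\gamma t})$, and Markov's inequality gives $\Prob(\Lambda>N^{-2\gamma})=O(N^{-\gamma t})=O(N^{-2})$.
\end{proof}

The next lemma is what allows $H$ to have linear size. Both the ordering by defect and the change of measure in its proof are due to Lee~\cite{Lee}.

\begin{lemma}[Few candidates are used]\label{lem:used}
With probability at least $1/2$, for every $x\in V(H)$ at most a quarter of $Y(x)$ has been used when we reach $x$.
\end{lemma}

\begin{proof}
For $X\subseteq V(H)$, let $\Prob_X$ be the distribution of $\varphi$ in the following variant of the strategy. Each $y\in X$, when its turn comes, is mapped to a uniformly random vertex of its block $V(y)$, sampled independently in advance. All other rules stay the same, and candidate sets remain non-empty by Lemma~\ref{lem:blocks}(b). Let $\Omega$ be the maximum of $\E_X\,\omega(x)^{2b}$ over all $X$ and $x$. This is finite and at least~$1$.

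Fix $X$ and $x$, and let $X'=X\cup N^-(x)$. An outcome $\varphi$ determines the order in which the vertices were treated, and its probability is the product of the probabilities of the individual steps. Under $\Prob_X$, the step at a vertex $y\notin X$ has probability at most $2/|Y(y)|=2\omega(y)/|V(y)|$. Therefore
\[
\Prob_X(\varphi)\le\Prob_{X'}(\varphi)\prod_{y\in N^-(x)}2\omega(y)\,.
\]
By the Cauchy--Schwarz inequality,
\[
\E_X\,\omega(x)^{2b}\le2^b\Big(\E_{X'}\,\omega(x)^{4b}\Big)^{1/2}\Big(\E_{X'}\prod_{y\in N^-(x)}\omega(y)^2\Big)^{1/2}.
\]
Under $\Prob_{X'}$ the images of the vertices of $N^-(x)$ are independent and uniform in their blocks. So the first expectation on the right is at most $M$, by Lemma~\ref{lem:blocks}(c). The second is at most $\Omega$ by the AM--GM inequality, since $|N^-(x)|\le b$ and all defects are at least~$1$. Thus $\Omega\le2^b(M\Omega)^{1/2}$, that is, $\Omega\le4^bM$.

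In particular $\E\,\omega(x)\le4^bM$ for the original strategy. By Markov's inequality and Lemma~\ref{lem:blocks}(a), the probability that $\sum_{x\in W_{i,j}}\omega(x)>|V_{i,j}|/4$ for some class is at most
\[
k\sum_{i\ge1}\frac{4\cdot4^bM\cdot2^{1-i}cN}{N/(Mi^2)}=48k4^bM^2c\le\frac12\,.
\]
Suppose there is no such class, and let $x$ be the $u$th vertex treated in $W_{i,j}$. By the order we chose, $u\,\omega(x)\le|V_{i,j}|/4$, which means that $|Y(x)|\ge4u$. Fewer than $u$ vertices of $V_{i,j}$ have been used at this point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
With probability at least $1/2-o(1)$ the conclusions of Lemmas~\ref{lem:valid} and~\ref{lem:used} both hold, and then the strategy never fails. Indeed, at a first failure $x$ the current map would be valid, so at most $|Y(x)|/4+O(N^{1-2\gamma})<|Y(x)|/2$ candidates would be unavailable. Thus $\varphi$ is a valid embedding. By the choice of the sets $B_J$, its image contains no member of $\cF$ with at most $\ell/2$ edges.

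Now view a member $A\in\cF$ with $j>\ell/2$ edges as a graph without isolated vertices. By~\eqref{eq:spread} and Lemma~\ref{lem:H}(a), the probability that $\varphi$ is an embedding whose image contains $A$ is at most
\[
\inj(A,H)N^{(\gamma-1)v(A)}\le q^jN^{2\gamma j}\le q^jN^{\eps j/4}\,.
\]
The sum of these probabilities over all such $A$ is at most $N^{2+\eps/2}\sum_{j>12/\eps}N^{-\eps j/4}=o(1)$. So with positive probability $\varphi$ gives the required copy of $H$.
\end{proof}

To pass to random graphs we use the following form of the container theorem of Campos and Cheng. It is~\cite[Theorem~1.1]{CC}, with the sizes of the edges bounded trivially by $|V|$.

\begin{theorem}[Campos and Cheng]\label{thm:containers}
There is an absolute constant $K$ such that the following holds. Let $\mathcal G$ be a hypergraph on a vertex set $V$, and let $0<\theta<\delta<1/2$. Then there is a collection of \emph{containers} $C\subseteq V$, indexed by subsets of $V$ of size at most $K\theta|V|\log^2|V|/\delta$, such that
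\begin{enumerate}
\item every independent set of $\mathcal G$ lies in some container, and
\item for each container $C$ there is a family $\cF$ of non-empty sets with $\sum_{A\in\cF}\theta^{|A|}\le\delta\theta|C|$ such that every edge of $\mathcal G$ inside $C$ contains a member of $\cF$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:embed} shows that the containers for $H$-free graphs have few cliques. There are few enough containers for a union bound over all $H\in\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=N^{-\eps}p$. We may assume that $q\ge1/N$, as otherwise $\cH$ is empty, and we may ignore the edgeless members of $\cH$. Let $H\in\cH$. Since $\hp(H)\le N^{-\eps}$, patterns with one root give $e(F)-1\le(v(F)-2)/\eps$ for all $F\subseteq H$ with at least two edges. Hence $e(F)\le v(F)/\eps$ for all $F\subseteq H$, and $\chi(H)\le k_0:=\lfloor2/\eps\rfloor+1$.

Choose $0<\xi\le\eps/20$ and $0<\alpha<1/2$ so small that the following hold for large $N$ and all $2\le k\le k_0$.
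\begin{enumerate}[label={\rm(S\arabic*)}]
\item A graph on $[N]$ with fewer than $2\alpha N^k$ copies of $K_k$ has at most $\big(1-\frac1{k-1}+\frac\eps2\big)\binom N2$ edges.
\item If $r$ graphs on $[N]$ together contain all but at most $2\xi N^2$ pairs, then one of them has at least $2\alpha N^k$ copies of $K_k$.
\end{enumerate}
Here (S1) is the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}. For (S2), let $s$ be the $r$-colour Ramsey number of $K_k$. If $\xi$ is small, then at least half of all $s$-sets span cliques in the union, so the $r$ graphs have at least $\frac12\binom Nk/\binom sk$ copies of $K_k$ in total.

Let $c\le\eps/2$ be small enough for Lemma~\ref{lem:embed} with $\eps$, $\alpha$ and each $k\le k_0$. Every $H\in\cH$ has at most $N$ edges, so $\cH$ has at most $N^{3N}$ members up to isomorphism.

For each $H\in\cH$, apply Theorem~\ref{thm:containers} to the hypergraph on $E(K_N)$ formed by the edge sets of the copies of $H$, with $\theta=N^{\eps/2}q=N^{-\eps/2}p$ and $\delta=\alpha$. We claim that every container $C$ for $H$ has fewer than $2\alpha N^k$ copies of $K_k$ whenever $\chi(H)\le k\le k_0$.

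Suppose not. The family $\cF$ belonging to $C$ has at most $\alpha N^2$ members of size one, and at most $N^2\theta^{1-j}$ members of size $j$. Deleting the members of size one from $C$ leaves a graph $\Gamma$ with at least $\alpha N^k$ copies of $K_k$. Apply Lemma~\ref{lem:embed} to $\Gamma$ and the other members of $\cF$. We obtain a copy of $H$ in $C$ that contains no member of $\cF$. This contradiction proves the claim.

The total number of containers, over all $H\in\cH$, is at most
\[
N^{3N}\exp\big(O(\theta N^2\log^3N)\big)=\exp\big(o(pN^2)\big)\,.
\]
So by Chernoff's inequality and a union bound, a.a.s.
\begin{equation}\label{eq:conc}
\big|e(G\cap C)-p\,e(C)\big|\le\xi pN^2
\end{equation}
whenever $C$ is $K_N$ or a union of at most $r$ containers. Assume that this holds.

For~(a), suppose that in some $r$-colouring of $G$ each colour $i$ misses a graph $H_i\in\cH$. Then colour class $i$ lies in a container $C_i$ for $H_i$. Since $G\subseteq C_1\cup\dots\cup C_r$, this union contains all but at most $2\xi N^2$ pairs, by~\eqref{eq:conc}. Now (S2) with $k=k_0$ contradicts the claim.

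For~(b) we may assume that $k\le k_0$. If $G'\subseteq G$ misses some $H\in\cH$ with $\chi(H)\le k$, then $G'$ lies in a container for $H$. By the claim, (S1) and~\eqref{eq:conc},
\[
e(G')\le\Big(1-\frac1{k-1}+\frac\eps2\Big)p\binom N2+\xi pN^2<\Big(1-\frac1{k-1}+\eps\Big)e(G)\,.\qedhere
\]
\end{proof}

It remains to estimate $\hp(H)$ in terms of the maximum degree.

\begin{lemma}\label{lem:degree}
Let $m\ge1$ and $1\le\Delta\le N$. If $v(H)\le N$, $m_2(H)\le m$ and $H$ has maximum degree at most $\Delta$, then $\hp(H)\le16m(\Delta/N)^{1/m}$.
\end{lemma}

\begin{proof}
Let $q=(\Delta/N)^{1/m}$, so that $qN\ge\Delta$. Every connected $F\subseteq H$ with $v\ge2$ vertices satisfies
\begin{equation}\label{eq:conn}
\lambda_q(F)\ge(Nq^m)^{v-2}=\Delta^{v-2}\qquad\text{and}\qquad\mu_q(F)\ge N\Delta^{v-1}\ge\inj(F,H)\,.
\end{equation}
All subgraphs of $H$ have average degree at most $2m$, so we can order $V(H)$ such that each vertex has at most $2m$ earlier neighbours.

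Consider a pattern $(J,R)$ with $J\subseteq H$, with $e(J)\ge2$ and without isolated vertices. Let $U\subseteq V(H)$, and let $F$ be a component of $J$ that contains a root, say with $v$ vertices. We claim that $(F,R\cap V(F))$ has at most $4mv\Delta^{v-2}|U|$ traces with image in $U$.

This is clear if $F$ has only one root. Otherwise fix two roots and a spanning tree of $F$. In any embedding one of the two roots, say $a$, has a later image than the other. If the tree is directed away from $a$, then some edge points to an earlier vertex. There are two choices for $a$, $|U|$ for its image, and fewer than $v$ for this edge. Following the tree, we then have at most $2m$ choices along this edge and at most $\Delta$ along each of the other $v-2$. This proves the claim.

Applying~\eqref{eq:conn} to $F$ and to the other components of $J$, we get
\[
d_H(J,R)\le4mv(J)\lambda_q(J)\le8m\,e(J)\lambda_q(J)\le(16m)^{e(J)-1}\lambda_q(J)\,.
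\]
The lemma follows by Observation~\ref{obs:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}(b)]
We may assume that $\eps\le1/D$. A $D$-degenerate graph with $v\ge2$ vertices has at most $1+D(v-2)$ edges, so $m_2(H)\le D$ for all $H\in\cH_\Delta(n,D)$. Let $N=Cn$ for a large integer $C$, and let $q=16D(\Delta/N)^{1/D}\le1$. By Lemma~\ref{lem:degree} we have $\hp(H)\le q$ for all these graphs $H$.

Put $p=N^{\eps/2}q$. If $p\le1$, then by Theorem~\ref{thm:main} the graph $G(N,p)$ is a.a.s.\ $r$-partition universal for $\cH_\Delta(n,D)$. If $p>1$, we take $K_N$. By (S2), any $r$-colouring of $K_N$ has a colour class with $\Omega(N^{D+1})$ copies of $K_{D+1}$. This class contains all of $\cH_\Delta(n,D)$, by Lemma~\ref{lem:embed} with $\cF=\emptyset$. In both cases we obtain a host with at most $pN^2\le n^{2-1/D+\eps}\Delta^{1/D}$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

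We have shown that $\hp(H)$ governs the Ramsey and Tur\'an properties of $G(N,p)$ up to subpolynomial factors. Here is the example promised in the introduction. Take $h=\lfloor\sqrt{cN}\rfloor$ \emph{branch vertices}, where $c>0$ is a small constant. For each pair of them add two new adjacent vertices joined to both, and call the resulting graph $H$. It has $h^2$ vertices. Let $J$ be $K_4$ with one edge removed, and let $R$ be its non-adjacent pair. Then $d_H(J,R)\ge h-1$, so $\hp(H)=\Omega(N^{-3/8})$.

A subgraph of $H$ with $u$ non-branch vertices has at most $5u/2$ edges, and at most $3u/2$ or $u/2$ edges if it has one or no branch vertex, respectively. Hence $m_2(H)\le5/2$.

To bound the containment threshold, fix the images of the branch vertices and embed the others uniformly at random. Split a given edge set $A$ into pieces that are connected through non-branch vertices. A piece that can occur has $a\le2$ branch vertices, $u\le2$ other vertices and $e\le au+u-1$ edges. It contributes a factor $O(h^{2-a}N^{-u})=O(N^{-2e/5})$ to the probability that the copy contains $A$. This probability is therefore at most $O(N^{-2/5})^{|A|}$. By the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} on spread measures, the containment threshold is $O(N^{-2/5}\log N)$.

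Theorem~\ref{thm:main} holds for any fixed number of colours, whereas Theorem~\ref{thm:lower}(b) uses $\lceil9/\eps\rceil$ colours. We have not been able to prove it with two.

\begin{conjecture}
Theorem~\ref{thm:lower}(b) holds with two colours.
\end{conjecture}

The proof of Theorem~\ref{thm:edges}(b) works for any real bound $m\ge1$ on the $2$-density. Thus, for fixed $m$, every $n$-vertex graph with $m_2(H)\le m$ and maximum degree $\Delta$ has size-Ramsey number at most $n^{2+o(1)}(\Delta/n)^{1/m}$. In particular, graphs of bounded degeneracy have size-Ramsey number $n^{2-\Omega(1)}$ as soon as $\Delta\le n^{1-\Omega(1)}$.

Finally, we made no attempt to reduce the factor $N^\eps$, and for bounded degrees the result of~\cite{CDMM} is more precise than ours. One source of the loss is Lemma~\ref{lem:blocks}(b), which guarantees common neighbourhoods of size only $N^{1-\gamma}$. It would be interesting to know whether a polylogarithmic factor suffices in Theorem~\ref{thm:main}(a), and whether the answer to Question~\ref{q:edges} is $\Theta(n^{2-1/D}\Delta^{1/D})$.

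\begin{thebibliography}{99}

\bibitem{AB} P.~Allen and J.~B\"ottcher, Partition universality for graphs of bounded degeneracy and degree, arXiv:2211.15819.

\bibitem{ABL} P.~Allen, J.~B\"ottcher and A.~Liebenau, Universality for graphs of bounded degeneracy, arXiv:2309.05468.

\bibitem{CC} M.~Campos and X.~Cheng, Containers meets Park--Pham, arXiv:2612.07914.

\bibitem{CDMM} M.~Campos, G.~Dahia, J.~P.~Marciano and G.~Mota, Size-Ramsey for bounded-degree graphs via containers, arXiv:2612.15401.

\bibitem{CMMR} M.~Campos, P.~Morris, R.~Morris and O.~Riordan, Universality in random graphs via containers, arXiv:2612.11595.

\bibitem{CHL} W.~Chen, J.~Hou and S.~Liu, Optimal spanning universal hypergraphs for bounded density, arXiv:2612.16442.

\bibitem{CFR} D.~Conlon, J.~Fox and V.~R\"odl, Hedgehogs are not colour blind, \emph{J. Comb.} 8 (2017), 475--485.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov, Ramsey numbers of sparse hypergraphs, \emph{Random Structures Algorithms} 35 (2009), 1--14.

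\bibitem{CG} D.~Conlon and W.~T.~Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016), 367--454.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{HK} P.~E.~Haxell and Y.~Kohayakawa, The size-Ramsey number of trees, \emph{Israel J. Math.} 89 (1995), 261--274.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

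\bibitem{KRSS} Y.~Kohayakawa, V.~R\"odl, M.~Schacht and E.~Szemer\'edi, Sparse partition universal graphs for graphs of bounded degree, \emph{Adv. Math.} 226 (2011), 5041--5065.

\bibitem{Lee} C.~Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.

\bibitem{RR0} V.~R\"odl and A.~Ruci\'nski, Lower bounds on probability thresholds for Ramsey properties, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, J\'anos Bolyai Math. Soc., 1993, 317--346.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{Sch} M.~Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} 184 (2016), 333--365.

\end{thebibliography}

\end{document}
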